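\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Pev}{\PP_{\mathrm{even}}}
\newcommand{\fr}{{\ast}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Fano 3-folds of index 2 in codimension 4, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realise all the codimension 4 candidates of Brown and Suzuki by Fano 3-folds
of index 2, and 18 of them in two topologically different ways. The proof uses
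neither Fano 3-folds of index 1 nor computer algebra.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex. By a \emph{Fano 3-fold} we mean a projective 3-fold
$X$ that is terminal and $\mathbb Q$-factorial and has $-K_X$ ample. Its
\emph{index} is the largest $q$ such that $-K_X\sim qA$ for a Weil divisor $A$.
It has \emph{codimension 4} if $R(X,A)=\bigoplus H^0(X,nA)$ is minimally
generated by eight elements. Brown and Suzuki \cite[Table 4]{BS} list 35
candidate Hilbert series of index 2 and codimension 4. One of them, \#41028 in
the numbering of \cite{GRDB}, belongs to the smooth del Pezzo 3-folds of
degree 6. The other 34 have non-empty baskets.

\subsection{Main Theorem}
We give a new proof of Campo's theorem \cite[Theorem 1.1]{Campo}.

\begin{theorem}\label{main}
Each of these series is the Hilbert series of a family of quasi-smooth Fano
3-folds of index 2 and codimension 4. For 18 of the series there are two such
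families whose general members have different Euler numbers.
\end{theorem}

For 32 series we unproject a plane $D$ in a Pfaffian 3-fold $Z$ that already has
$-K_Z=\Oh(2)$. Sorting the entries of the skew matrix by parity puts the
equations of all these $Z$ in one form,
\[
t\,v=a\times b,\qquad a\cdot v=b\cdot v=0,
\]
where $v,a,b$ are 3-vectors. Wherever a coordinate of weight 1 or 2 is non-zero,
forms of even degree have no base points, and Bertini's theorem treats all the
cases together. On the small locus that remains, one sparse matrix per series is
enough. One Chern class computation then separates Tom from Jerry. The last two
singular series come from three equations in a cubic algebra.

\begin{remark}\label{count}
Our 18 series are \#41028 and the 17 for which \cite[Table 1]{Campo} lists both a
Tom and a Jerry format. That table also prints the count 2 for \#39675, which is
how it reaches 18 among the singular series. However, it gives only one format in
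that row, and records the other, Jerry$_{12}$, as a failure. That format does
fail: its unconstrained entries have degrees $5,6,7$, so the whole matrix vanishes
at the zeros of the sextic on the line $\PP(2,2)\subset D$. Thus we obtain a
family for every format listed in \cite{Campo}, but we do not claim a second
family for \#39675, or for an 18th singular series.
\end{remark}

\subsection{Framework}
Brown and Suzuki \cite[\S4.3]{BS} proposed unprojecting a plane directly in
index 2, without supplying the verifications. The Tom and Jerry formats, and the
idea of telling them apart by counting nodes, are due to Brown, Kerber and Reid
\cite{BKR}. Individual families were obtained through Sarkisov links in
\cite{ProkhorovReid,Ducat}. Coughlan and Ducat \cite{CD} found many more by a
computer search among cluster formats. Campo \cite{Campo} takes quotients of the
index 1 families of \cite{BKR}. She checks the formats in Magma, and treats two
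series by Type II$_2$ unprojection with Macaulay2.

Our contribution is the uniform analysis of Sections
\ref{orbifold}--\ref{typeI} and the direct treatment of the last two series in
Section \ref{typeII}. The equations used there are those of the $\mathsf C_2$
format of \cite{CD}, with the three indices replaced by the roots of a cubic.
Such a cubic also underlies Type II$_2$ unprojection \cite{Papadakis}. Takagi has
studied related key varieties \cite{Takagi1}, and the description of
$\mathsf C_2$ by a trilinear form comes from his work \cite{Takagi2}.

\subsection{Details of the construction}
Table \ref{data} gives the numerical data for the 32 series, in the notation of
Section \ref{background}. The 3-fold $X$ has coordinates $\xi,e,o,t,x,y,z,s$.
Writing $|\cdot|$ for weights, we have $|\xi|=2$ and $|s|=r:=|e|+|o|$. The columns
$\nu_T$ and $\nu_J$ count the nodes of $Z$ in the Tom and Jerry formats; a dash
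means that we use no Jerry format. The basket of $X$ consists of
$\frac1r(2,|e|,|o|)$ and the points in the last column, where $n_k$ stands for
$\frac1n(2,k,-k)$.

{\small
\begin{longtable}{|c|c|c|c|c|c|c|c|c|l|}
\caption{The series with a Type I centre}\label{data}\\
\hline
ID&$|e|,|o|$&$|t|$&$|x|,|y|,|z|$&$\deg v$&$d_1,d_2$&$i$&$\nu_T$&$\nu_J$&other points\\
\hline\endfirsthead
\hline\endhead
\hline\endfoot
39557&6,5&8&5,7,9&6,8,10&15,17&2&3&4&$2\times5_2$\\
39576&4,5&6&3,5,7&4,6,8&11,13&3&3&--&$2\times3_1,\ 5_2$\\
39578&4,3&6&5,5,7&4,6,8&11,13&3&4&5&$3_1,\ 5_1,\ 5_2$\\
39605&10,3&4&3,5,7&6,8,10&13,15&2&3&4&$2\times3_1$\\
39660&12,5&2&3,5,7&8,10,12&15,17&1&2&3&\\
39675&2,7&4&3,3,5&4,6,6&9,11&1&3&--&$3\times3_1$\\
39676&2,5&4&3,3,5&4,4,6&9,9&1&3&--&$2\times3_1,\ 5_2$\\
39678&2,3&4&3,5,5&4,4,6&9,9&3&4&--&$3_1,\ 2\times5_2$\\
39890&10,1&8&5,7,9&6,8,10&15,17&2&9&12&$5_2$\\
39898&8,1&6&3,5,7&4,6,8&11,13&2&7&9&$2\times3_1$\\
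39906&6,1&4&3,5,7&4,6,8&9,13&3&7&--&$7_3$\\
39912&6,5&4&1,3,5&4,6,6&9,11&2&2&--&$3_1$\\
39913&6,1&4&3,5,5&4,6,6&9,11&2&6&8&$3_1,\ 5_1$\\
39928&4,9&4&1,3,5&4,6,8&9,13&1&2&--&\\
39929&4,5&4&1,3,5&4,4,6&9,9&1&2&--&$5_1$\\
39934&4,1&4&3,5,5&4,4,6&9,9&3&6&8&$2\times5_1$\\
39961&2,5&4&1,3,5&2,4,6&7,9&2&3&--&$5_1$\\
39968&8,3&2&1,3,5&4,6,8&9,11&1&2&3&\\
39969&4,3&2&1,3,5&4,4,6&7,9&1&2&3&$5_2$\\
39970&4,1&2&3,3,5&4,4,6&7,9&3&5&--&$3_1,\ 5_2$\\
39991&4,3&2&1,3,3&4,4,4&7,7&1&2&--&$2\times3_1$\\
39993&4,1&2&3,3,3&4,4,4&7,7&1&4&6&$3\times3_1$\\
40360&6,1&4&1,3,5&2,4,6&7,9&2&5&6&\\
40370&4,3&2&1,1,3&2,4,4&5,7&2&2&--&\\
40371&4,1&2&1,3,3&2,4,4&5,7&2&4&5&$3_1$\\
40399&2,5&2&1,1,3&2,4,4&5,7&1&2&--&\\
40400&2,3&2&1,1,3&2,2,4&5,5&1&2&--&$3_1$\\
40407&2,1&2&1,3,3&2,2,4&5,5&3&4&5&$2\times3_1$\\
40663&4,1&2&1,1,3&2,2,4&5,5&1&3&4&\\
40671&2,3&2&1,1,1&2,2,2&3,5&3&2&--&\\
40672&2,1&2&1,1,3&2,2,2&3,5&3&3&4&$3_1$\\
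40933&2,1&1&1,1,1&1,2,2&3,3&1&2&3&\\
\end{longtable}}

\section{Background}\label{background}

Fix a row of Table \ref{data}, and let $\PP$ be the weighted projective space
with coordinates $\xi,e,o,t,x,y,z$. Values and derivatives are taken on the
punctured affine cone, while dimensions are projective. We use three loci:
\begin{itemize}
\item the plane $D$ with ideal $I=(t,x,y,z)$;
\item the locus $\Pev$ where all coordinates of odd weight vanish, which meets
$D$ in the line $L=D\cap\{o=0\}$;
\item the locus $\Gamma$ where all coordinates of weight at most 2 vanish.
\end{itemize}
Points outside $\Gamma\cup\Pev$ have trivial stabiliser. Consider the skew
$5\times5$ matrix
\[
M=\begin{pmatrix}v_3&-v_2&a_1&b_1\\&v_1&a_2&b_2\\&&a_3&b_3\\&&&t\end{pmatrix},
\qquad\text{and put}\quad
N=\begin{pmatrix}a_1&a_2&a_3\\b_1&b_2&b_3\end{pmatrix},
\]
where $\deg a_k=d_1-\deg v_k$ and $\deg b_k=d_2-\deg v_k$. Except for \#40933,
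the degrees of $t,v$ are even and those of $N$ are odd. The scheme $Z\subset\PP$
is defined by the Pfaffians
\[
(F_1,F_2,F_3)=t\,v-a\times b,\qquad F_4=a\cdot v,\qquad F_5=b\cdot v .
\]
The weights of $\PP$ add up to $|t|+d_1+d_2+2$. So if $\dim Z=3$, its coordinate
ring is Gorenstein with $\omega_Z=\Oh(-2)$ \cite{BE}.

\begin{definition}
In the \emph{Tom format}, let $S$ be $N$ with column $i$ deleted, and require
$v_i\in I$. In the \emph{Jerry format}, let $S=N$. In both formats, require the
entries of $S$ to lie in $(x,y,z)$. Let $\cM$ be the affine space of matrices in
the chosen format.
\end{definition}

These are cases of Tom$_i$ and Jerry$_{45}$ of \cite{BKR}, and $D\subset Z$.
Table \ref{data} shows the following.
\begin{itemize}
\item[(T)] In the Tom format, all entries of $S$ have degree $\ge|x|$, and two
different entries have degrees $|y|$ and $|z|$. Also $\deg v_i\ge|t|$ and
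$\deg b_i\ge|o|$.
\item[(J)] In the Jerry format, three different entries of $S$ have degrees
$|x|,|y|,|z|$.
\end{itemize}
An entry is \emph{free} at a point $p$ if its value at $p$ varies with $M\in\cM$.
Different entries vary independently. By \emph{Bertini} we mean generic
smoothness for the projection of a total family to its parameter space.

Skew matrices of rank 2 form a smooth variety of codimension 3. Its conormal
space at $M(p)$ consists of the skew matrices $\varphi$ with $\varphi M(p)=0$. We
name the components $\varphi_v,\varphi_N,\varphi_t$ of $\varphi$ after those of
$M$. Write $[v]$ for the upper left $3\times3$ block of $M$, and put
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Where $t=0$, the
condition $\varphi M=0$ reads
\begin{equation}\label{conormal}
[\varphi_v][v]=\varphi_N^TN,\qquad \varphi_v\times a=\varphi_v\times b=0,\qquad
\varphi_N[v]=-\varphi_tJN,\qquad \varphi_NN^T=0 .
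\end{equation}
If $M(p)\ne0$, the Jacobian matrix of $Z$ has rank less than 3 at $p$ exactly when
$\langle\varphi,dM_p\rangle=0$ for some conormal $\varphi\neq0$. For the total
family over $\cM$, such a $\varphi$ must also vanish on the free entries. Let
$\Sigma$ be the scheme of pairs $(p,[\varphi])$ with $p\in D$, $\varphi$ conormal
and $\langle\varphi,dM_p\rangle=0$.

\begin{definition}
The matrix $M$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $Z\cap\{\xi=0\}$ is a quasi-smooth surface along $\Gamma$, and
$Z\cap\Pev=L$;
\item[(G2)] $Z\setminus(D\cup\Gamma)$ is a quasi-smooth 3-fold;
\item[(G3)] $M$ has no zero on $D\setminus\Gamma$, and over this set $\Sigma$ is
finite, reduced and has no point above $L$.
\end{itemize}
\end{definition}

We need one result on unprojection.

\begin{theorem}[\cite{KM}; {\cite[Theorem 1.5 and \S2]{PR}}]\label{unproj}
Let $R$ be a graded Gorenstein ring and $I$ a homogeneous ideal of codimension 1
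with $R/I$ Gorenstein. Suppose that $\omega_R=R(k)$ and
$\omega_{R/I}=(R/I)(k-r)$ with $r>0$. Then $\Hom(I,R)/R$ is generated by one
homomorphism $\sigma$ of degree $r$. The ring $R'=R[s]/(sf-\sigma(f):f\in I)$ is
Gorenstein of the same dimension as $R$, and $\omega_{R'}=R'(k)$.
\end{theorem}

\section{Orbifold points}\label{orbifold}

Terminality comes from the anticanonical surface $\xi=0$.

\begin{lemma}\label{fano}
Let $R$ be a 4-dimensional graded Gorenstein ring with $\omega_R=R(-2)$,
minimally generated by $\xi$ of weight 2 and seven elements whose weights have no
common factor. Suppose that $X=\Proj R$ is quasi-smooth, that all its stabilisers
have odd order, and that $E=X\cap\{\xi=0\}$ is quasi-smooth at the points with
non-trivial stabiliser. Then $X$ is a Fano 3-fold, $-K_X\sim2A$ for
$A=\Oh_X(1)$, and $R=R(X,A)$.
\end{lemma}

\begin{proof}
A point $p$ with stabiliser $\mu_n\ne1$ lies on $E$, and $\xi$ is a local
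coordinate there. So $p$ has type $\frac1n(2,k,l)$, and $\omega_R=R(-2)$ gives
$k+l\equiv0 \pmod n$.

Suppose that $g=\gcd(k,n)>1$. Then $\mu_g$ fixes the component of $E$ through
$p$. Hence $E$ is quasi-smooth along this component, which therefore meets no
other. As $R/(\xi)$ is Cohen--Macaulay, the component is all of $E$ and $R/(\xi)$
is reduced. A generator of weight not divisible by $g$ then lies in $(\xi)$,
contradicting minimality.

So $p$ is an isolated terminal quotient singularity. The remaining claims hold
because $R$ is normal and $\C^*$ acts freely in codimension 1.
\end{proof}

The next lemma is the only place where we need equations row by row. It plays the
role of Iano-Fletcher's monomial criterion for hypersurfaces \cite{IF}.

\begin{lemma}\label{gamma}
In either format a general $M$ satisfies {\rm(G1)}, and the points of
$Z\setminus D$ with non-trivial stabiliser are those in the last column of Table
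\ref{data}.
\end{lemma}

\begin{proof}
On $\Pev\setminus L$ we have $t\neq0$, and $Z$ is given by $v=0$. Away from
$\Gamma$ these are three free conditions on a surface, so they have no solution
for general $M$. It remains to show that $v$ has no zero on $\Gamma\cap\Pev$, and
that $Z\cap\{\xi=0\}$ has Jacobian rank 3 along $\Gamma$. Both conditions are open
on $\cM$, since $\Gamma$ is projective. So one example suffices.

For \#40933 the locus $\Gamma$ is empty. For the other rows use Table
\ref{sparse}, giving each monomial its own general coefficient. Each matrix is
independent of $\xi$. It is in Tom format, and also in Jerry format when we use
that format. The condition on $v$ is visible.

The last column lists a sequence of entries, the \emph{pivots}, with no common
zero on $Z\cap\Gamma$. Consider the stratum of $Z\cap\Gamma$ where a given pivot is
the first non-zero one. The pivot occurs in three Pfaffians, multiplied in each by
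an \emph{opposite} entry. The three symbols after the pivot refer to these
Pfaffians, in increasing order of index.
\begin{itemize}
\item Where a monomial of the opposite entry is non-zero, varying its coefficient
moves that Pfaffian and not the other two. The symbol $\fr$ says that this happens
on the whole stratum.
\item Elsewhere, differentiate by the listed variable. For the Pfaffians
concerned, these derivatives form a triangular matrix (up to order) with non-zero
diagonal.
\end{itemize}
So the total family has Jacobian rank 3 along $\Gamma$, and Bertini applies. Two
rows, including the longest, are written out in Section \ref{examples}.

To find the $\mu_n$-fixed points, set to zero the variables of weight not
divisible by $n$. The local weights at such a point are the weights of $\PP$
modulo $n$, with one $0$ and the degrees of the three Pfaffians removed. This
gives the last column of Table \ref{data}. The answer is the same for general $M$,
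because the fixed loci form a smooth proper family over the open set of $\cM$
found above.
\end{proof}

{\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{longtable}{|c|l|l|l|l|}
\caption{Matrices that are quasi-smooth along $\Gamma$}\label{sparse}\\
\hline ID&$v$&$a$&$b$&pivots\\ \hline\endfirsthead
\hline\endhead
\hline\endfoot
39557&$e,t,o^2{+}x^2$&$z,y,x$&$ex,z,y$&$t(e\fr\fr)\ a_3(ze\fr)\ v_1(tzx)\ v_3(txy)$\\
39576&$e,t,ox{+}xy$&$z,y,x$&$x^3{+}ey,z,o$&$a_3(z\fr o)\ t(\fr\fr z)\ a_2(oet)\ v_1(tzy)\ b_3(yzx)$\\
39578&$e,t{+}o^2,ox{+}oy$&$z,x,0$&$ex{+}ey,z,y$&$a_1(y\fr e)\ t(e\fr x)\ a_2(yet)\ b_3(xzo)\ v_1(tzy)\ v_2(txz)$\\
39605&$o^2,t^2,e$&$z,y,x$&$o^2x{+}x^3,z,y$&$a_3(z\fr e)\ t(\fr\fr e)\ v_3(txy)\ v_1(tzx)$\\
39660&$0,o^2,e$&$z,y,x$&$x^3,z,y$&$a_3(z\fr e)\ v_3(txy)\ v_2(tyz)$\\
39675&$t,x^2,y^2$&$z,x,y$&$o,z,0$&$a_3(zo\fr)\ b_1(yxt)$\\
39676&$t,t,x^2{+}y^2$&$o,0,x$&$0,z,y$&$a_3(zo\fr)\ a_1(yzt)\ b_2(xot)$\\
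39678&$t,t,ox{+}x^2$&$y,0,o$&$0,z,o{+}x$&$a_3(zyx)\ a_1(xzt)\ b_2(oyt)$\\
39890&$0,t,e$&$z,y,x$&$ox^2,z,y$&$a_3(zoe)\ v_3(txy)$\\
39898&$0,t,e$&$z,y,x$&$x^3,z,y$&$a_3(z\fr e)\ v_3(txy)$\\
39906&$t,e,0$&$y,x,o$&$x^3,z,y$&$a_2(y\fr e)\ b_2(oye)\ v_2(txz)$\\
39912&$t,y^2{+}ox,e$&$z,0,y$&$0,o,z$&$t(\fr\fr e)\ a_3(ote)\ v_3(tyz)\ b_2(yzx)$\\
39913&$t,x^2,e$&$y{+}z,0,x$&$0,y,z$&$t(\fr\fr e)\ a_3(yte)\ b_3(x\fr e)\ v_3(txz)$\\
39928&$t,y^2,e^2$&$z,y,x$&$o,0,z$&$a_2(zo\fr)\ v_3(txz)\ b_1(xyt)$\\
39929&$t,e,y^2$&$o,ex,y$&$0,z,y$&$a_3(zo\fr)\ b_2(yoe)\ v_2(txz)\ a_1(yzt)$\\
39934&$e,e{+}t,x^2$&$y,0,x$&$0,z,x$&$a_3(zy\fr)\ a_1(xze)\ b_2(xye)\ v_1(tyz)$\\
39961&$e,t,0$&$z,y,x$&$0,o,y$&$a_1(yoe)\ b_2(xzt)$\\
39968&$0,o^2,e$&$z,y,x$&$0,z,y$&$v_3(txy)\ v_2(tyz)$\\
39969&$0,e,o^2$&$y,y,x$&$0,z,y$&$b_2(xye)\ v_2(tyz)\ v_3(txy)$\\
39970&$e,0,0$&$x,y,o$&$z,0,x{+}y$&$a_1(\fr ze)\ b_1(oye)\ v_1(txz)$\\
39991&$ox,e,e$&$o,0,z$&$0,y,z$&$v_3(tzy)\ a_1(zyx)\ b_2(zoe)\ a_3(yoe)$\\
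39993&$0,0,e$&$x,y,z$&$y,z,x$&$a_3(\fr\fr e)\ v_3(tzx)$\\
40360&$0,t,e$&$z,y,x$&$0,z,y$&$v_3(txy)$\\
40370&$0,oy,e$&$z,0,x$&$0,o,z$&$v_3(txz)\ b_2(xzy)$\\
40371&$0,0,e$&$y{+}z,0,x$&$0,y,z$&$b_3(x\fr e)\ v_3(txz)$\\
40399&$t,0,0$&$z,x,y$&$o,z,0$&$b_1(yxt)$\\
40400&$t,t,0$&$o,0,x$&$0,z,x$&$a_1(xzt)\ b_2(xot)$\\
40407&$t,t,0$&$y,0,x$&$0,z,x$&$a_1(xzt)\ b_2(xyt)$\\
40663&$0,0,e$&$z,0,x$&$0,z,y$&$v_3(txy)$\\
40671&$0,0,t$&$x,y,0$&$0,0,o$&$b_3(yxt)$\\
40672&$0,0,t$&$x,y,0$&$0,0,z$&$b_3(yxt)$\\
\end{longtable}}

\section{Tom families}\label{tom}

In this section and the next, all points lie outside $\Gamma$. So in every even
degree some monomial is non-zero at the point. In the Tom format, let $w$ be
column $i$ of $N$, and let $v'$ be the pair of entries of $v$ other than $v_i$.
The first lemma applies to both formats.

\begin{lemma}\label{offD}
Let $M$ be general, and suppose that the total family has Jacobian rank less than
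3 at $p\in Z\setminus(D\cup\Gamma)$. Then $t(p)=0$. Let $m$ be the least weight of
a variable among $x,y,z$ that is non-zero at $p$. There is a rank 1 matrix
$\alpha\beta^T$, supported on non-free entries of $N$ of degree $<m$, such that at
$p$
\[
\alpha^TN=0,\qquad N\beta=0,\qquad
\alpha^T(\partial_qN)\beta=0\quad(q=o,x,y,z).
\]
\end{lemma}

\begin{proof}
If $t(p)\ne0$, the three entries $v_k$ opposite $t$ are free, and the rank is 3.
So $t(p)=0$. The unconstrained entries of $v$ and all entries of $N$ of degree
$\ge m$ are free.

Suppose that $S(p)=0$. At $p$, the entries of $S$ of degree $m$ are general linear
forms in those of $x,y,z$ that have weight $m$. By (T) and (J), the format is Tom,
$m=|x|$, and all of $S$ is free. The equations $t=0$, $S=0$, $v'=0$ are then seven
independent conditions on a 6-fold, so $v'(p)\neq0$. A conormal vector $\varphi$
that causes the rank to drop has $\varphi_S=0$. The third equation of
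\eqref{conormal} gives $\varphi_N=0$, and the first gives $\varphi_v=0$. Then
$\langle\varphi,dM\rangle=\varphi_t\,dt$ forces $\varphi=0$, a contradiction.

So $S(p)\ne0$. The vector $\varphi_v$ is zero (Jerry) or supported on $v_i$ (Tom),
and the second equation of \eqref{conormal} shows that it is zero in both cases.
As before $\varphi_N\ne0$. The first and last equations give
$\varphi_N=\alpha\beta^T$ with $\alpha^TN=0$ and $N\beta=0$. Finally
$\langle\varphi,dM\rangle=\varphi_t\,dt+\alpha^TdN\beta$ vanishes.
\end{proof}

A \emph{block} of $N$ is a maximal submatrix whose entries all have the same
degree. In the support of $\alpha\beta^T$, the entries of highest degree $\delta$
lie in one block; call this the \emph{top part} of $\alpha\beta^T$. Entries of
lower degree do not involve variables of weight $\delta$. So if
$\alpha^T(\partial_qN)\beta=0$ for $q=o,x,y,z$, then the top part is a linear
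relation among the linear terms of that block.

\begin{lemma}\label{tomblock}
Let $M$ be general in Tom format and let $m\le|z|$. Let $p\notin\Gamma$ be a point
where those of $x,y,z$ of weight $<m$ vanish. If $\alpha\beta^T\ne0$ is supported
on non-free entries of degree $<m$, then $\alpha^T(\partial_qN)\beta\ne0$ at $p$
for some $q\in\{o,x,y,z\}$.
\end{lemma}

\begin{proof}
Consider a block of degree $\delta<|z|$. With four exceptions, Table \ref{data}
shows that its entries can be assigned different variables of weight $\delta$,
with $o$ used only in column $i$. Their linear terms are then independent.

The exceptions are the blocks of degree 3 in \#39912, \#39913, \#39929 and
\#39934. Each has two entries, and no entry of $N$ has lower degree. There is one
variable of weight 3, and the variables of weight $\le2$ are $\xi$ and one
variable $q$ of weight 1. If $q(p)\ne0$, then $q=o$. In that case column $i$ is
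free and meets the block, so the support is a single entry, whose linear term is
non-zero. If $q(p)=0$, then $\xi(p)\ne0$. The variable of weight 3 and the
monomial $\xi q$ then make the differentials of the two entries independent.
\end{proof}

\begin{proposition}\label{tomgood}
A general matrix in Tom format is good. At every point of $\Sigma$ we have
$\varphi_{v_i}\ne0$.
\end{proposition}

\begin{proof}
Lemma \ref{gamma} gives (G1). Lemmas \ref{offD} and \ref{tomblock} and Bertini give
(G2).

On $D\setminus\Gamma$ only the entries $v',w$ of row $i$ survive. The pair $v'$ is
free, and $w$ is not identically zero by (T). So $v'$ has finitely many zeros, and
$w\neq0$ at each of them. Hence $M$ has no zero. A conormal vector is a skew
$4\times4$ matrix $(\varphi_{v_i},\varphi_S,\varphi_t)$ that kills row $i$; in
particular $\varphi_{v_i}\varphi_t=\pm\det\varphi_S$. With $c=\partial_tv_i$, the
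equations of $\Sigma$ are
\begin{equation}\label{sigmatom}
\varphi_t+c\,\varphi_{v_i}=0,\qquad
\varphi_{v_i}\,\partial_qv_i+\langle\varphi_S,\partial_qS\rangle=0\quad(q=x,y,z).
\end{equation}
By (T), the values of $v'$, $c$ and $\partial_xS$ at a given point vary freely
with $M$, and $\partial_yS,\partial_zS$ are everywhere linearly independent.

\emph{Case $\varphi_{v_i}=0$.} Here $\varphi_t=0$ and $\varphi_S=\alpha\beta^T$,
with $\alpha\cdot w=0$ and $\beta\wedge v'=0$. For general $v',w$, the triples
$(p,[\alpha],[\beta])$ of this kind form a set of dimension 2. If the support of
$\alpha\beta^T$ contains an entry of degree $\ge|z|$, the last three equations in
\eqref{sigmatom} are three independent conditions on the coefficients of $S$.
Otherwise they have no solution, by Lemma \ref{tomblock} with $m=|z|$, since
$\partial_oS=0$ on $D$. So this case does not occur for general $M$.

\emph{Case $\varphi_{v_i}=1$.} Here $\varphi$ is conormal exactly when
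$\varphi_t=\pm\det\varphi_S$ and $v'$ equals $\varphi_S^Tw$ up to signs. So
$\Sigma$ is given by six equations in $(p,\varphi_S)$. Three of them prescribe
$v'$ and $c$, and the others are the last three in \eqref{sigmatom}. A solution
with $\varphi_S=0$ needs $v'=c=0$, which is three conditions on $D$ and does not
occur. If $\varphi_S\ne0$, the six equations have independent differentials even
for fixed $p$. Indeed, use $v'$ and $c$ for the first three, $\partial_xS$ for
$q=x$, and $\varphi_S$ for $q=y,z$. Bertini, applied over $D$ and over $L$, gives
(G3).
\end{proof}

\section{Jerry families}\label{jerry}

We now take one of the 17 rows with an entry in the column $\nu_J$.

\begin{lemma}\label{jerryblock}
Let $M$ be general in Jerry format. Let $\eta\ne0$ be a vector of values for those
of $x,y,z$ that have weight $m$. Let $N'$ be a scalar $2\times3$ matrix that
vanishes in the positions of degree $<m$, and equals the linear part of $N$
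evaluated at $\eta$ in the positions of degree $m$. Suppose that
$\alpha\beta^T\neq0$ is supported in degrees $<m$, and that its top part is a
relation among linear terms. Then $\alpha^TN'\ne0$ or $N'\beta\ne0$.
\end{lemma}

\begin{proof}
By Table \ref{data}, the blocks of degree $<|z|$ with dependent linear terms are
\[
\begin{array}{c|c|c|c|c}
40672&40407,\ 39934&40371,\ 39913&39969&39578\\ \hline
a_1,a_2,a_3&a_3,b_3&a_2,a_3&a_1,a_2&a_3
\end{array}
\]
Each has exactly one relation, which depends only on the coefficients in that
block. This fixes the top part of $\alpha\beta^T$. The components of $\alpha^TN'$
and $N'\beta$ whose top entries have degree $m$ are therefore general linear forms
in $\eta$. There is one such component for \#40672, for \#39969, and for \#39578
with $m=7$. There are two in the other cases. This is always the number of
components of $\eta$, so they cannot all vanish.
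\end{proof}

\begin{proposition}\label{jerrygood}
A general matrix in Jerry format is good.
\end{proposition}

\begin{proof}
Lemma \ref{gamma} gives (G1). Lemma \ref{offD}, Lemma \ref{jerryblock} with
$N'=N(p)$, and Bertini give (G2).

On $D\setminus\Gamma$ we have $t=0$ and $N=0$. The vector $v$ is free, so it has
no zero. By \eqref{conormal}, a conormal vector has $\varphi_v=0$ and
$\varphi_N=\alpha v^T$. Thus $\Sigma$ is given by $\varphi_t=0$ and the three
equations
\[
\alpha^T(\partial_qN)\,v=0\qquad(q=x,y,z)
\]
in $(p,[\alpha])\in D\times\PP^1$. As in the Tom case, it suffices to show that
for fixed $p$ their differentials in $(M,\alpha)$ are independent.

Suppose that a combination with coefficients $\eta_q$ has zero differential. Put
$N'=\sum\eta_q\partial_qN(p)$, and let $m$ be the least weight with $\eta_q\ne0$.
Varying $v$ gives $\alpha^TN'=0$. Varying $\alpha$ gives $N'v=0$. Varying $N$
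shows that $\alpha v^T$ is supported in degrees $<m$. This contradicts Lemma
\ref{jerryblock}.

For \#40933 the argument applies off $L$, where the variable $o$ of weight 1 is
non-zero. On $L$ we have $v_1=0$ and $(v_2,v_3)\ne0$. So $\alpha v^T$ is supported
on entries of degree 1, and varying these entries gives independence directly.
\end{proof}

\section{Proof of Main Theorem: Type I unprojections}\label{typeI}

Let $M$ be general, hence good. Let $X$ be the unprojection of $D\subset Z$ given
by Theorem \ref{unproj}. The new variable $s$ has odd weight $r=|e|+|o|$, which is
at least every other weight. So no equation of $X$ has a linear term, and the
eight generators are minimal.

\subsection{Singularities and Hilbert series}
Let $p\in D$ be a singular point of the cone over $Z$. By (G1) and (G3), it lies
outside $\Gamma\cup L$. The fibre of $\Sigma$ over $p$ is a finite linear space,
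so the Jacobian rank at $p$ is 2. Near $p$, therefore, $Z$ is a hypersurface
$f_1g_1+f_2g_2=0$ in a smooth 4-fold, with $D=\{f_1=f_2=0\}$ and
$\Sigma\cong D\cap\{g_1=g_2=0\}$. Since $\Sigma$ is reduced, $f_1,f_2,g_1,g_2$ are
local coordinates, and $p$ is a node.

Now consider the projection from the cone over $X$ to the cone over $Z$.
\begin{itemize}
\item Over $Z\setminus D$ it is an isomorphism.
\item At a smooth point of $Z$ on $D$ we have $I=(f)$ with $\sigma(f)$ a unit, so
the fibre is empty.
\item Over a node, after an affine change of $s$, the equations are $sf_1=g_2$ and
$sf_2=-g_1$. So $X$ is smooth there, and the fibre is an affine line.
\item Over the vertex lies the coordinate point $P_s$. The equations
$sq=\sigma(q)$ eliminate $q=t,x,y,z$, so $P_s$ has local coordinates $\xi,e,o$ and
type $\frac1r(2,|e|,|o|)$.
\end{itemize}
The nodes have trivial stabiliser, and $X$ has no point above $Z\cap\Pev=L$. Hence
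Lemma \ref{fano} applies, and Lemma \ref{gamma} gives the basket. By
Riemann--Roch \cite[\S3.1]{BS}, the Hilbert series is determined by the basket and
by $h^0(A)$, the number of weights equal to 1. The weights and baskets in Table
\ref{data} are those of 32 of the rows of \cite[Table 4]{BS}.

\subsection{Nodes and index}
Let $C$ be the rank 3 bundle of conormal vectors on the orbifold $D$. The nodes
form the reduced degeneracy locus of
$C\to I/I^2=\bigoplus_{q=t,x,y,z}\Oh(-|q|)$. By Porteous' formula there are
$\nu=\int_Dc_2(I/I^2-C)$ of them.

For Jerry, the components $\varphi_t$ and $\alpha$ give
$C_J=\Oh(-|t|)\oplus\Oh(-d_1)\oplus\Oh(-d_2)$. For Tom, let $k,l$ be the degrees of
the entries of $v'$. The four Pfaffians other than $F_i$ have degrees
$|t|+k,\ |t|+l,\ d_1,\ d_2$. They generate $C_T$, with one relation of degree
$|t|+k+l$ given by row $i$. In $K$-theory,
\[
C_J-C_T=\Oh(-|t|)\,(1-\Oh(-k))\,(1-\Oh(-l)).
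\]
This class has $c_1=0$ and $c_2=-kl\,h^2$, where $h=c_1(\Oh(1))$ and
$\int_Dh^2=1/(2|e||o|)$. Let $\epsilon_1,\epsilon_2$ be the first two elementary
symmetric functions of $|x|,|y|,|z|$. Then
\begin{equation}\label{nodes}
\nu_J=\frac{d_1^2+d_1d_2+d_2^2-(d_1+d_2)\epsilon_1+\epsilon_2}{2|e||o|},
\qquad \nu_T=\nu_J-\frac{kl}{2|e||o|}.
\end{equation}
In rows without a Jerry format, $C_J$ and $\nu_J$ are only formal expressions.

The resulting values are in Table \ref{data}, and all are positive. So $X$
contains a curve $\ell$ lying over a node, with $A\cdot\ell=1/r$. The only
singular point of $X$ on $\ell$ is $P_s$, so every Weil divisor has degree in
$\frac1r\mathbb Z$ on $\ell$. Hence the index of $X$ is exactly 2.

\subsection{Euler numbers}
Drop the constraints of the format, keeping the degrees. Then $v_i$ is free at the
nodes of a Tom 3-fold. By Proposition \ref{tomgood}, the larger total family is
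smooth along that 3-fold, so its general member $Z'$ is quasi-smooth.

Both the Tom and the Jerry 3-folds are nodal degenerations of $Z'$, and each node
replaces a 3-sphere by a point. So their topological Euler numbers satisfy
$\chi(Z)=\chi(Z')+\nu$. Since $X$ is the disjoint union of $Z\setminus D$, $\nu$
affine lines and $P_s$, we obtain
\[
\chi(X)=\chi(Z')+2\nu-2 .
\]
By \eqref{nodes} we have $\nu_J>\nu_T$. The two families are therefore distinct in
all 17 rows.

The series \#41028 is realised by $\PP^1\times\PP^1\times\PP^1$ and by a smooth
divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$. These classical 3-folds in
$\PP^7$ have Euler numbers 8 and 6, which gives the 18th pair.

\section{Proof of Main Theorem: the two remaining series}\label{typeII}

It remains to construct \#39607 and \#39569.

\subsection{The equations}
We work in the cubic algebra $B$ with basis $1,\theta,\theta^2$ and relation
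$P(\theta):=\theta^3-\xi\theta-z=0$. The adjugate of multiplication by
$h=h_0+h_1\theta+h_2\theta^2$ is multiplication by
\[
h^\#=\bigl((h_0+\xi h_2)^2-\xi h_1^2-zh_1h_2\bigr)+(zh_2^2-h_0h_1)\,\theta
+(h_1^2-h_0h_2-\xi h_2^2)\,\theta^2 ,
\]
and $hh^\#$ is the norm $\Nm h$. Write $h_{(j)}=h(\theta_j)$ for the values at the
roots of $P$, so that $(h^\#)_{(1)}=h_{(2)}h_{(3)}$. Put
$f\diamond g=(f+g)^\#-f^\#-g^\#$. For $f,g,s\in B$ and scalars $c,\lambda$,
consider the nine equations
\begin{equation}\label{cubic}
fs=g^\#-cf^\#,\qquad gs=c\,f\diamond g+\lambda f^\#,\qquad
s^\#=cg^2+\lambda fg+c^2f^2 .
\end{equation}
For $n=5,7$, take coordinates $\xi,z,u,g_1,g_0,s_2,s_1,s_0$ of weights
$2,3,n-2,n-1,n,n,n+1,n+2$. Let $c=\xi^2$, let $\lambda$ be a general sextic, let
$s=s_0+s_1\theta+s_2\theta^2$, and set
\[
\begin{array}{lll}
n=5\ (\#39607):&f=u+\xi\theta,&g=g_0+g_1\theta+z\theta^2,\\
n=7\ (\#39569):&f=u+\xi^2\theta+z\theta^2,&g=g_0+g_1\theta+u\theta^2.
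\end{array}
\]
With $\deg\theta=1$, the equations are homogeneous and have no linear terms. They
define $X=\Proj R$.

\begin{lemma}
The ring $R$ is Gorenstein of dimension 4, with $\omega_R=R(-2)$ and
$\Oh_X(1)^3=1/(n(n-2))$.
\end{lemma}

\begin{proof}
First treat $\xi,z,c,\lambda$ and the nine components of $f,g,s$ as independent
variables. Let $K$ be the ring defined by \eqref{cubic}, and put
$Q=\C[\xi,z,c,\lambda,f_0,f_1,f_2,g_2,s_2]$. The fibre of $K$ over the origin of
$Q$ is
\[
K_0=\C[g_0,g_1,s_0,s_1]\big/
\bigl((g_0,g_1)^2,\ (s_0,s_1)^2,\ g_0s_0,\ g_1s_1,\ g_0s_1+g_1s_0\bigr).
\]
This is Gorenstein of length 6, with socle in degree $2n+1$. So six elements
generate $K$ over $Q$.

Fix general values of $\xi,z,c,\lambda$. Put $p_j=(g_{(j)},f_{(j)})$ and consider
the trilinear form
\[
T(p_1,p_2,p_3)=g_{(1)}g_{(2)}g_{(3)}-c\sum_jg_{(j)}f_{(k)}f_{(l)}
-\lambda f_{(1)}f_{(2)}f_{(3)},\qquad\{j,k,l\}=\{1,2,3\}.
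\]
Then \eqref{cubic} says that
\[
\partial T/\partial p_j=s_{(j)}\,(f_{(j)},-g_{(j)}),\qquad
s_{(k)}s_{(l)}=-\det(\partial^2T/\partial p_k\partial p_l).
\]
These equations are $\mathrm{SL}_2^3$-covariant. A general binary cubic is a sum
of two cubes, so we may assume $c=0$, and then $\lambda=1$ after rescaling $f$ and
$s$. The equations become the $2\times2$ minors of
\[
\begin{pmatrix}s_{(1)}&g_{(3)}&f_{(2)}\\f_{(3)}&s_{(2)}&g_{(1)}\\
g_{(2)}&f_{(1)}&s_{(3)}\end{pmatrix}.
\]
They define the cone over $\PP^2\times\PP^2$, which has degree 6. Hence $K$ has
rank 6 over $Q$. It is therefore free over $Q$, and Gorenstein of codimension 4.

Finally $R/(\xi,z,u,s_2)=K_0$. So our substitution preserves the codimension, and
the free resolution of $K$ specialises to one of $R$. Thus $R$ is Gorenstein, and
$\xi,z,u,s_2$ is a regular sequence. Its weights have sum $2n+3$ and product
$6n(n-2)$, which gives the last two claims.
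\end{proof}

\subsection{Singularities}

\begin{lemma}
Both $X$ and $E=X\cap\{\xi=0\}$ are quasi-smooth.
\end{lemma}

\begin{proof}
We show that the Jacobian rank is 4 without differentiating by $\xi$. By Bertini,
we may also differentiate by the coefficients of $\lambda$. In Steps 1 and 2 we
work on the slices $\xi=1$ and $(\xi,z)=(0,1)$. On these, $P$ has no triple root,
and we can add any constant to $\lambda$.

\emph{Step 1: $f^\#\ne0$.} The second equation of \eqref{cubic} determines the
value of $\lambda$, and the first does not involve $\lambda$. So it suffices to
show that the first has Jacobian rank 3 at all but finitely many of its solutions,
since a general $\lambda$ avoids these.

Here $\dim B/fB\le1$. Suppose that the rank drops. The $s$-derivatives show that
the relation among the differentials is evaluation at a root $\theta_1$ with
$f_{(1)}=0$. The $g_0$- and $g_1$-derivatives give
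$g_{(2)}+g_{(3)}=\theta_3g_{(2)}+\theta_2g_{(3)}=0$. Hence $g_{(2)}=g_{(3)}=0$,
whether or not $\theta_2=\theta_3$. If $\xi=1$, the equation itself now gives
$f_{(2)}f_{(3)}=0$, so $\theta_1$ is a double root of $P$.

On either slice, then, $z$ has finitely many possible values and
$\theta_2\ne\theta_3$. The conditions $f_{(1)}=g_{(2)}=g_{(3)}=0$ determine
$u,g_0,g_1$, and the equation determines $s$ up to adding $\tau f^\#$ with
$\tau\in\C$. Because $ff^\#=\Nm f$, this addition changes the differential of the
equation, evaluated at $\theta_1$, by $\tau\,d\Nm f$. So at most one $\tau$
occurs, provided that $d\Nm f\ne0$.

If $\xi=0$, then $\partial_u\Nm f=f_{(2)}f_{(3)}\ne0$. If $\xi=1$, the polynomial
$f$ has a simple root $\rho$ at $\theta_1$, since $\dim B/fB=1$. Locally $\Nm f$
is a unit times $P(\rho)$, and $d(P(\rho))=-dz$ because $P'(\theta_1)=0$.

\emph{Step 2: $f^\#=0$.} For $n=5$ this means $\xi=u=0$ and $z=1$. Then $g\ne0$
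and $g^\#=0$, so we may assume $g_{(2)}=g_{(3)}=0\neq g_{(1)}$. The first two
equations eliminate $g_{(2)},g_{(3)},s_{(1)}$, which all vanish. The equation
$s_{(2)}s_{(3)}=\lambda ug_{(1)}$ supplies a fourth differential, since
$\lambda\ne0$ when $s=0$.

For $n=7$ it means $\xi=1$, $u=z^3$ and $z^4+z^2=1$. So $P$ has distinct roots and
$g\ne0$. We may assume $f_{(2)}=f_{(3)}=0\ne f_{(1)}$.
\begin{itemize}
\item If $g_{(1)}\ne0$, then $g_{(2)}=g_{(3)}=0$. The first equation eliminates
$s_{(1)},g_{(2)},g_{(3)}$, and $\lambda$ occurs in the third with coefficient
$fg\ne0$.
\item If $g_{(1)}=0$, the second equation gives $g_{(2)}s_{(2)}=f_{(1)}g_{(3)}$
and $g_{(3)}s_{(3)}=f_{(1)}g_{(2)}$, so $g_{(2)}g_{(3)}\ne0$. These two components
eliminate $s_{(2)},s_{(3)}$. The first equation at $\theta_1$ and $\theta_2$
eliminates $s_{(1)}$ and $g_0$.
\end{itemize}

\emph{Step 3: $\xi=z=0$.} If $u\ne0$, then $f$ is a unit. Eliminating $s$ shows
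that $E$ is locally the hypersurface $\Nm g=\lambda\Nm f$, which reads
$g_0^3=\lambda u^3$ along $z=0$. For $n=5$, vary the coefficient of $u^2$ in
$\lambda$. For $n=7$, differentiate by $g_1$, which occurs linearly in $\lambda$.

If $u=0$, we are at the coordinate point $P_{s_2}$. There the terms
$us_2,\ g_0s_2,\ zs_2^2,\ s_0s_2$ eliminate $u,g_0,z,s_0$.
\end{proof}

We now find the stabilisers. Where all coordinates of odd weight vanish, we have
$f=f_1\theta$, $g=g_1\theta$, $s=s_1\theta$ and $\theta^\#=\theta^2-\xi$. If
$\xi=0$, the equations give $g_1=s_1=0$. If $\xi=1$, their constant terms give
$s_1=0$, $g_1=\pm1$ and $\lambda=\mp2$, which a general $\lambda$ excludes. So all
stabilisers have odd order, and Lemma \ref{fano} applies.

The point $P_{s_2}$ has local coordinates $\xi,s_1,g_1$, so it has type $n_1$. The
$\mu_3$-fixed points are the solutions of $\Nm g=\lambda\Nm f$ in the variables of
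weight divisible by 3. This equation is $z^5=\lambda u^3$ for $n=5$, and reduces to
$g_1^3=\lambda z^4$ for $n=7$. The only other point with a stabiliser is $P_u$ for
$n=7$, which has local coordinates $\xi,z,g_0$. The baskets are therefore
\[
\{5\times3_1,\ 5_1\}\ \text{ in }\PP(2,3,3,4,5,5,6,7),\qquad
\{3\times3_1,\ 5_2,\ 7_1\}\ \text{ in }\PP(2,3,5,6,7,7,8,9).
\]
These are the two remaining rows of \cite[Table 4]{BS}.

Finally, suppose that $-K_X\sim qA'$. Then $15A'$, respectively $105A'$, is
Cartier, and the singularities are isolated. So $q^3$ divides $15(-K_X)^3=8$,
respectively $105(-K_X)^3=24$, and the index is 2. This completes the proof of
Theorem \ref{main}.\qed

\section{Examples}\label{examples}

We write out two rows of Table \ref{sparse}, omitting the general coefficients.

\subsection{\#39660}
Here $\Gamma=\{\xi=t=0\}$, and $F_1,\dots,F_5$ are
\[
xz-y^2,\qquad to^2-x^4+yz,\qquad te-z^2+x^3y,\qquad o^2y+ex,\qquad o^2z+ey .
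\]
Where $a_3=x\ne0$, use $z$ for $F_1$, the coefficient of $x^4$ for $F_2$, and $e$
for $F_4$. If $x=0$, then $y=z=0$ and we are on $D$. There $F_3,F_4,F_5$ eliminate
$t,x,y$ if $e\ne0$, and $F_2,F_4,F_5$ eliminate $t,y,z$ if $e=0$.

Formula \eqref{nodes} gives $\nu_J=(769-480+71)/120=3$ and $\nu_T=2$. These agree
with the machine computations in \cite[\S8]{Campo}.

\subsection{\#39578}
Here $\Gamma=\{\xi=0\}$, and
\begin{gather*}
F_1=te-xy,\qquad F_2=t(t+o^2)+yz,\qquad F_3=to(x+y)-z^2+ex(x+y),\\
F_4=ez+x(t+o^2),\qquad F_5=e^2(x+y)+z(t+o^2)+oy(x+y).
\end{gather*}
\begin{itemize}
\item If $z\ne0$, use $y$, the coefficient of $b_2=z$, and $e$ for $F_2,F_3,F_4$.
\item If $z=0\ne t$, then $o\neq0$. Use $e$ for $F_1$, and coefficients of $v_2$
and $v_3$ for $F_2$ and $F_3$. The exception is the point $x=y=0$, of type $3_1$,
where we use $x$ for $F_3$.
\item If $z=t=0\ne x$, we are at $P_x$. Here $F_1,F_3,F_4$ eliminate $y,e,t$,
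leaving a point of type $5_2$.
\item If $z=t=x=0\ne y$, use $x$ and $z$ for $F_1$ and $F_2$, and a coefficient of
$v_3$ for $F_5$. The exception is $P_y$, of type $5_1$, where we use $o$.
\item On $D$, the equations $F_1,F_4,F_5$ eliminate $t,z,y$ if $e\ne0$, and
$F_2,F_4,F_5$ eliminate $t,x,z$ if $e=0$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{GRDB} G.~Brown, A.~M.~Kasprzyk et al., \emph{Graded Ring Database},
\texttt{www.grdb.co.uk}.
\bibitem{BKR} G.~Brown, M.~Kerber and M.~Reid, Fano 3-folds in codimension 4, Tom
and Jerry. Part I, \emph{Compos. Math.} 148 (2012), 1171--1194.
\bibitem{BS} G.~Brown and K.~Suzuki, Fano 3-folds with divisible anticanonical
class, \emph{Manuscripta Math.} 123 (2007), 37--51. Numbering as in
arXiv:math/0611862.
\bibitem{BE} D.~A.~Buchsbaum and D.~Eisenbud, Algebra structures for finite free
resolutions, and some structure theorems for ideals of codimension 3,
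\emph{Amer. J. Math.} 99 (1977), 447--485.
\bibitem{Campo} L.~Campo, Fano 3-folds and double covers by half elephants,
arXiv:2103.17219.
\bibitem{CD} S.~Coughlan and T.~Ducat, Constructing Fano 3-folds from cluster
varieties of rank 2, \emph{Compos. Math.} 156 (2020), 1873--1914.
\bibitem{Ducat} T.~Ducat, Constructing $\mathbb Q$-Fano 3-folds \`a la Prokhorov
\& Reid, \emph{Bull. Lond. Math. Soc.} 50 (2018), 420--434.
\bibitem{IF} A.~R.~Iano-Fletcher, Working with weighted complete intersections, in
\emph{Explicit birational geometry of 3-folds}, LMS Lecture Note Ser. 281 (2000),
101--173.
\bibitem{KM} A.~R.~Kustin and M.~Miller, Constructing big Gorenstein ideals from
small ones, \emph{J. Algebra} 85 (1983), 303--322.
\bibitem{Papadakis} S.~A.~Papadakis, Type II unprojection, \emph{J. Algebraic
Geom.} 15 (2006), 399--414.
\bibitem{PR} S.~A.~Papadakis and M.~Reid, Kustin--Miller unprojection without
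complexes, \emph{J. Algebraic Geom.} 13 (2004), 563--577.
\bibitem{ProkhorovReid} Y.~Prokhorov and M.~Reid, On $\mathbb Q$-Fano 3-folds of
Fano index 2, \emph{Adv. Stud. Pure Math.} 70 (2016), 397--420.
\bibitem{Takagi1} H.~Takagi, Key varieties for prime $\mathbb Q$-Fano threefolds
related with $\PP^2\times\PP^2$-fibrations. Part II, arXiv:2111.14328.
\bibitem{Takagi2} H.~Takagi, Key varieties for prime $\mathbb Q$-Fano threefolds
defined by Jordan algebras of cubic forms, preprint.
\end{thebibliography}
\end{document}
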